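\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large On the Coase conjecture in bargaining games with news}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer makes offers to a privately informed seller while Brownian news about the seller's type arrives. In the continuous-time model of Daley and Green, the buyer gains nothing from being able to negotiate. We determine whether this form of the Coase conjecture holds in the discrete-time game as offers become frequent. For stationary equilibria it does: they exist for every period length, and their payoffs, prices and trading times all converge to the Daley--Green solution. Without stationarity it fails, although the gains from trade are bounded away from zero. Whenever the Daley--Green solution involves delay, the limits of the buyer's equilibrium payoffs contain a nondegenerate interval. As the news becomes precise, this interval extends to the entire surplus, even with private values. We also give an explicit range of priors for which all equilibria lead to immediate trade.
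\end{abstract}

\noindent{\small\textit{2020 MSC:} Primary 91B26; secondary 91A27, 60G40\\
\textit{key words:} Coase conjecture, bargaining, news, stationary equilibria, frequent-offer limit, randomized stopping.}

\section{Introduction}
This paper studies the frequent-offer limits of the equilibria of a bargaining game in which the uninformed party makes all offers and learns from public news.

\subsection{Bargaining with and without news}
Consider a buyer who makes one offer per period to a seller with private information. The conjecture of Coase \cite{Coase} says that she loses her ability to screen the seller when the periods become short. Its status depends on whether the gains from trade are bounded away from zero, which is called the \emph{gap case}.

With a gap and private values, the equilibrium is generically unique, it is stationary, and trade becomes immediate \cite{FLT,GSW}. Uniqueness and stationarity persist for interdependent values, although delay may then survive in the limit \cite{DL}. Without a gap, non-stationary equilibria can be far better for the uninformed party \cite{AD}. So in the classical theory stationarity is a conclusion in the gap case and an assumption only in the no-gap case.

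These models assume that nothing is learned during the negotiation except from rejected offers. Daley and Green \cite{DG20} add a public Brownian signal whose drift depends on the seller's type, which is high or low. They compare the game with the \emph{due diligence problem}, in which the buyer may only watch the news and choose when to pay the cost of the high type. Their main finding is that the buyer's equilibrium payoff equals the value of this stopping problem. The low type does trade at lower prices, at a rate depending on the current belief, but the buyer does not profit from it. This is the Coase conjecture with news.

\subsection{Stationarity and the frequent-offer limit}
The Coase conjecture is a statement about a limit of discrete-time games. The model in \cite{DG20} is instead formulated directly in continuous time, with equilibrium conditions modelled on the discrete-time theory, and stationarity is part of the solution concept. Related continuous-time formulations are used in \cite{Ortner} for stochastic costs and in \cite{DH} for corporate debt. Two questions therefore remain.
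\begin{enumerate}[(1)]
\item Do the discrete-time games with news have stationary equilibria, and do these converge to the solution of \cite{DG20}?
\item The model has a gap. Do all equilibria have the same limit, as they do without news?
\end{enumerate}
The classical method does not apply to either question. It shows that the game ends after finitely many periods and then uses backward induction. With news the belief moves in both directions, and there is no last period to start from.

To our knowledge, neither question has been answered. The closest results concern other information structures. Fuchs and Skrzypacz \cite{FS} characterize limits of stationary equilibria when a single exogenous event may arrive. The recent preprint \cite{costly} treats bargaining in which information is acquired at a cost. There the continuous-time model already has many equilibria. It is shown that the monotone equilibria of a discrete-time version converge to one of them, and that others are limits of non-monotone equilibria. We consider the exogenous news of \cite{DG20}, for which the continuous-time theory predicts a single outcome.

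\subsection{Main contributions and structure of the paper}
We answer the first question positively and the second negatively. The game and the results are stated in Section~\ref{sec:setup}.

In Section~\ref{sec:structure} we show that in every stationary equilibrium the buyer's payoff, suitably scaled, is a convex function of the odds of the low type, and that its slope determines her offer. No monotonicity or smoothness is assumed. This turns existence into a fixed point problem on a compact set of convex functions, which is solved in Section~\ref{sec:existence}. Section~\ref{sec:stationary} identifies the limit, first for payoffs and then for the random time and price of trade.

Section~\ref{sec:all} treats arbitrary equilibria. We bound their payoffs, and we construct equilibria in which the low type sells at a low price whenever the odds cross a barrier. The two results together determine the set of limit payoffs for very precise and for very noisy news.

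\section{Setup and main results}\label{sec:setup}
The seller has type $\theta\in\{L,H\}$. His cost is $0$ for $\theta=L$ and $K>0$ for $\theta=H$, and the buyer's value is $V_\theta$. Throughout we are in the gap case, that is,
\[
V_L>0\quad\text{and}\quad A:=V_H-K>0.
\]
We set $B:=K-V_L$. The case $B>0$ is that of adverse selection. Private values, $V_L=V_H$, belong to the case $B<0$.

The news is a Brownian motion with a type-dependent drift and signal-to-noise ratio $\phi>0$. Let $\PR^\theta$ be the law given type $\theta$. Only the likelihood ratio of $\PR^L$ with respect to $\PR^H$ matters, namely
\[
Z_t=\exp(\phi W_t-\phi^2t/2),
\]
where $W$ is a standard Brownian motion under $\PR^H$. Both players discount at rate $r>0$, and $\gamma>0$ is defined by
\[
\tfrac12\phi^2\gamma(1+\gamma)=r.
\]
Small $\gamma$ means precise news or patient players. For the operator $\cL f(x):=\frac12\phi^2x^2f''(x)-rf(x)$, the solutions of $\cL f=0$ are spanned by $x^{1+\gamma}$ and $x^{-\gamma}$.

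Fix a period length $\Delta>0$ and put $\delta:=e^{-r\Delta}$ and $\eps:=(1-\delta)V_L$. In period $k=0,1,\dots$ the buyer offers a price $w_k\in[-1,K]$. Both types accept the offer $K$. A lower offer is rejected by type $H$, while type $L$ chooses whether to accept it. After a rejection both players observe
\[
\ell_{k+1}:=Z_{(k+1)\Delta}/Z_{k\Delta}.
\]
Trade in period $T$ gives the buyer $\delta^T(V_\theta-w_T)$ and type $L$ the payoff $\delta^Tw_T$. No trade gives zero. We write $\ell$ for a generic copy of $\ell_k$, so that $\Ex^Lf(\ell)=\Ex^H[\ell f(\ell)]$.

\begin{remark}
The treatment of the offer $K$ is the usual reduction, cf.\ \cite{FLT,DL}. If higher offers are allowed, they would be accepted by both types and are never made. A negative offer is always rejected in equilibrium and stands for waiting.
\end{remark}

A history lists the past offers and signals. Strategies are measurable behavior strategies. Beliefs are described by the odds of $L$ against $H$, with prior odds $M_0=m\in(0,\infty)$. If type $L$ accepts $w_k<K$ with probability $\alpha_k$, Bayes' rule gives
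\[
Y_k=(1-\alpha_k)M_k,\qquad M_{k+1}=Y_k\ell_{k+1}
\]
for the odds after the rejection and after the next signal. This defines the odds after every history, on or off the equilibrium path.

\begin{definition}(equilibrium)\\
A pair of strategies is an \emph{equilibrium} if both are optimal after every history, given these beliefs. It is \emph{stationary} if there is a \emph{cutoff function} $c:[-1,K)\to[0,\infty]$ such that
\[
Y_k=M_k\wedge c(w_k)
\]
after every history and every offer $w_k<K$.
\end{definition}

Equilibria are thus perfect Bayesian equilibria. Stationarity is meant in the sense of \cite{GSW}, also called the weak Markov property: the belief down to which an offer screens the seller depends on that offer only. The buyer's strategy is unrestricted.

We always multiply the buyer's expected payoff at odds $m$ by $1+m$. Her \emph{payoff} is then
\[
u=\Ex^H[\delta^T(V_H-w_T)]+m\,\Ex^L[\delta^T(V_L-w_T)].
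\]
Offering $K$ at once yields $G(m):=A-Bm$, and the entire surplus is $A+V_Lm$. At odds $0$ she offers $K$ at once in every equilibrium.

The processes $w_k,M_k,Y_k$ are taken along the path on which all offers below $K$ are rejected. On this path, $\tau\le\infty$ denotes the period in which $K$ is offered. The $\sigma$-field $\f_k$ is generated by the news up to time $k\Delta$ and by $w_0,\dots,w_k$.

\medskip
We next describe the solution of \cite{DG20} in these coordinates. The due diligence problem is to maximize $\Ex^H[e^{-rt}G(mZ_t)]$ over stopping times $t$. Its threshold and value are
\[
m_d:=\begin{cases}\dfrac{\gamma A}{(1+\gamma)B},&B>0,\\[2mm] \infty,&B\le0,\end{cases}
\qquad
U_d(m):=\begin{cases}G(m),&m\le m_d,\\ G(m_d)(m_d/m)^\gamma,&m>m_d.\end{cases}
\]
The function $U_d$ is positive, convex and $C^1$. The offer at odds $m$ is
\[
P(m):=V_L-U_d'(m)=\begin{cases}K,&m\le m_d,\\ V_L+B(m_d/m)^{1+\gamma},&m>m_d.\end{cases}
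\]
For $m\le m_d$ the time and price of trade are $(\bar T,\bar w):=(0,K)$. For $m>m_d$ let
\[
\Theta(t):=1+\frac{rV_L}{B}\int_0^t\Big(\frac{mZ_s}{m_d}\Big)^{1+\gamma}ds,\qquad
\bar S(t):=\Theta(t)^{-1/(1+\gamma)},\qquad \bar M(t):=mZ_t\bar S(t),
\]
and $\bar\tau:=\inf\{t:\bar M(t)\le m_d\}$. Type $H$ trades at $\bar T:=\bar\tau$. Type $L$ trades at $\bar T:=\bar\tau\wedge\inf\{t:\bar S(t)\le\upsilon\}$, where $\upsilon$ is independent and uniform on $(0,1)$. The price is $\bar w:=P(\bar M(\bar T))$. Equivalently, before $\bar\tau$ the low type accepts at the rate
\[
\frac{rV_L}{(1+\gamma)B}\Big(\frac{\bar M(t)}{m_d}\Big)^{1+\gamma}.
\]
This rate is bounded below, and $Z_t\to0$ under $\PR^H$. Hence $\bar T<\infty$ a.s.\ for both types.

Our first two theorems are proved in Sections~\ref{sec:existence} and \ref{sec:stationary}.

\begin{theorem}\label{thm:exist}
For every $\Delta>0$ and every prior there is a stationary equilibrium.
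\end{theorem}

\begin{theorem}\label{thm:conv}
Fix the prior $m$ and choose any stationary equilibrium for each $\Delta$. As $\Delta\to0$, the buyer's payoff converges to $U_d(m)$ and the low type's payoff converges to $P(m)$. Under both $\PR^L$ and $\PR^H$, the triple $(Z,T\Delta,w_T)$ converges in law to $(Z,\bar T,\bar w)$.
\end{theorem}

We turn to arbitrary equilibria. Let $\cU(m)$ be the set of limits of the buyer's payoffs along all sequences of equilibria with prior $m$ and $\Delta_n\to0$. Put
\[
m_*:=\begin{cases}\dfrac{\gamma A}{K+\gamma B},&K+\gamma B>0,\\[2mm]\infty,&\text{otherwise},\end{cases}
\quad
U^+(m):=\begin{cases}G(m),&m\le m_*,\\ V_L(m-m_*)+\dfrac{Km_*}{\gamma}\Big(\dfrac{m_*}{m}\Big)^{\gamma},&m>m_*.\end{cases}
\]

\begin{theorem}\label{thm:bounds}
For every $m$ we have $\cU(m)\subset[U_d(m),U^+(m)]$. If $m<m_*$, then $(T\Delta,w_T)\to(0,K)$ in probability for both types, along every sequence of equilibria with $\Delta\to0$. In particular, this holds for every prior if $\gamma(V_L-K)\ge K$.
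\end{theorem}

To state a converse, let $a>0$, $\lambda>1$, $b:=a\lambda$ and $n:=(1+\gamma)\lambda^{1+\gamma}+\gamma\lambda^{-\gamma}$. Define
\begin{align*}
p(x)&:=\frac{\gamma\lambda^{-\gamma}(x/a)^{1+\gamma}+(1+\gamma)\lambda^{1+\gamma}(x/a)^{-\gamma}}{n},&
q(x)&:=b\,\frac{(x/a)^{1+\gamma}-(x/a)^{-\gamma}}{n}.
\end{align*}
These solve $\cL f=0$, with $p(a)=q'(b)=1$ and $p'(b)=q(a)=0$. For $m\ge a$ set
\begin{align}
w_\lambda&:=\frac{aKp(b)}{b-q(b)}=\frac{(1+2\gamma)K}{\gamma\lambda^{1+\gamma}+(1+\gamma)\lambda^{-\gamma}},\label{eq:wl}\\
\Pi_{a,\lambda}(m)&:=G(a)\,p(m\wedge b)+(V_L-w_\lambda)\big(q(m\wedge b)+(m-b)^+\big).\notag
\end{align}
As $\lambda$ increases from $1$ to $\infty$, the price $w_\lambda$ decreases from $K$ to $0$. We call $(a,\lambda)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
a\le m_d,\qquad w_\lambda<V_L,\qquad \Pi_{a,\lambda}'(a)>V_L-K.
\end{equation}

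\begin{theorem}\label{thm:fail}
\begin{enumerate}[(i)]
\item If $(a,\lambda)$ is admissible and $m>a$, then $\Pi_{a,\lambda}(m)>U_d(m)$ and
\[
[U_d(m),\Pi_{a,\lambda}(m)]\subset\cU(m).
\]
\item If $B>0$, there is an admissible pair with $a<m_d$.
\item If $B\le0$, there is an admissible pair provided that, for some $\lambda>1$,
\begin{equation}\label{eq:pv}
(V_L-K)\big[(1+\gamma)^2\lambda^{\gamma}-\gamma^2\lambda^{-1-\gamma}\big]<(1+2\gamma)(V_L-w_\lambda).
\end{equation}
\end{enumerate}
\end{theorem}

In particular, the limit payoff is not unique at any prior for which the solution of \cite{DG20} has delay. The inner and outer bounds meet at both ends of the range of $\gamma$.

\begin{corollary}\label{cor:folk}
Fix $K,V_L,V_H$ and $m$. The following limits hold in the Hausdorff distance.
\begin{enumerate}[(i)]
\item As $\gamma\to0$, the set $\cU(m)$ converges to $[A+(V_L-K)^+m,\;A+V_Lm]$.
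\item As $\gamma\to\infty$, it converges to $\{G(m)\}$ if $Bm\le A$, and to $[0,\,V_L(m-A/B)]$ if $Bm>A$.
\end{enumerate}
\end{corollary}

The last three results are proved in Section~\ref{sec:all}.

\section{Convexity of stationary equilibria}\label{sec:structure}
In this section $\Delta$ is fixed. For a Lipschitz function $U$ on $[0,\infty)$ we write
\begin{equation}\label{eq:rho}
\tilde U(x):=\delta\,\Ex^HU(x\ell),\qquad
\rho(x):=\delta V_L-\tilde U'(x)=\delta\,\Ex^L[V_L-U'(x\ell)].
\end{equation}
Since $\ell$ is lognormal, $\tilde U$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$.

Fix a stationary equilibrium with cutoff function $c$, and let $U(m)$ be the best payoff the buyer can obtain against $c$ from odds $m$. It is her continuation payoff after every history with these odds. Negative offers are rejected and $\ell$ has full support, so all odds in $(0,\infty)$ occur after some history. Hence $c(w)=\infty$ for $w<0$. The Bellman equation reads
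\[
U(m)=\max\Big\{G(m),\ \sup_{w<K}\Phi_w(m)\Big\},\qquad
\Phi_w(m):=(m-c(w))^+(V_L-w)+\tilde U(m\wedge c(w)).
\]
In particular $U\ge\tilde U$. An offer attaining $U(m)$ is called \emph{optimal at $m$}. Equilibrium offers are a.s.\ optimal, so optimal offers exist at every $m$.

\begin{proposition}\label{prop:structure}
\begin{enumerate}[(i)]
\item $U$ is convex, $U(0)=A$, $U\ge G$, and the slopes of $U$ lie in $[V_L-K,V_L]$.
\item If $w$ is optimal at $m>0$, then $V_L-w\in\partial U(m)$. If moreover $w<K$, then $x:=c(w)<m$ and
\[
U(m)=\tilde U(x)+(m-x)(V_L-w)\le\tilde U(m)+\eps(m-x).
\]
\item On the equilibrium path, the low type's continuation payoff after the offer in period $k$ is $w_k$, and $w_k=\delta\,\Ex^L[w_{k+1}\mid\f_k]$ on $\{k<\tau\}$.
\item $0\le U(m)-\tilde U(m)\le(1-\delta)(A+V_Lm)$ for all $m$.
\end{enumerate}
\end{proposition}

The main step is to show that the buyer never waits. We prepare it by two lemmas.

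\begin{lemma}\label{lem:lip}
$U$ is Lipschitz.
\end{lemma}

\begin{proof}
Use the same strategy of the buyer against $c$ from two priors $m<m'$. The payoff from type $H$ is the same. The mass of type $L$ that remains before period $k$ is $M_k/Z_{k\Delta}$. The maps $x\mapsto x\wedge c(w)$ are nondecreasing and $1$-Lipschitz, so the difference of the two remaining masses is nonnegative and nonincreasing in $k$. The additional masses traded in the individual periods are therefore nonnegative and sum to at most $m'-m$. The two payoffs differ by at most $(V_L+K+1)(m'-m)$.
\end{proof}

\begin{lemma}\label{lem:rho}
If $w<K$ and $x\in(0,\infty)$ satisfy $x\le c(w)$, then $w\le\rho(x)$. If $\delta K<w<K$, then $c(w)=0$.
\end{lemma}

\begin{proof}
Let $R(h,w)\in[0,\delta K]$ be the low type's payoff from rejecting $w$ after the history $h$, and let $Y(h,w)$ be the resulting odds. The bound $R\le\delta K$ gives the second claim. Put
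\[
s:=\sup\{R(h,w)-\rho(Y(h,w)):\ Y(h,w)>0\},
\]
which is finite by Lemma~\ref{lem:lip}. Consider a history whose odds $m>0$ are a point of differentiability of $U$, and an optimal offer $w$. There are three cases.
\begin{enumerate}[(a)]
\item $w=K$. Then $G$ touches $U$ from below at $m$, and the low type receives $K=V_L-U'(m)$.
\item $c(w)<m$. Then $\Phi_w$ is affine near $m$ with slope $V_L-w$, and it touches $U$ from below at $m$. The low type accepts with positive probability, so his payoff is $w=V_L-U'(m)$.
\item $c(w)\ge m$. Then $\tilde U$ touches $U$ from below at $m$. The low type's payoff is $R(h,w)\le\rho(m)+s=V_L-U'(m)-\eps+s$.
\end{enumerate}
In every case his payoff is at most $V_L-U'(m)+(s-\eps)^+$. The function $U$ is differentiable almost everywhere and $\ell$ has a density. Taking expectations and using \eqref{eq:rho} gives $s\le\delta(s-\eps)^+$, hence $s\le0$.

If $x\le c(w)$, the low type rejects $w$ after a history $h$ with odds $x$. Thus $w\le R(h,w)\le\rho(x)$.
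\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Suppose that $U(m)=\tilde U(m)$ for some $m>0$. Let $\rho_0:=\min\{\delta K,\inf_{(0,m]}\rho\}$. Lemma~\ref{lem:rho}, applied to negative offers, shows that $\rho_0\ge0$. Choose $w$ with $\rho_0<w<\min\{\rho_0+\eps,K\}$. The same lemma gives $c(w)<m$, so
\[
\tilde U(m)\ge\Phi_w(m)=\tilde U(c(w))+(m-c(w))(V_L-w).
\]
By the mean value theorem, $\tilde U'(x)\ge V_L-w$ for some $x\in(c(w),m)$. This means $\rho(x)\le w-\eps<\rho_0$, a contradiction. So an optimal offer is never of type (c).

Cases (a) and (b) now show that, at every $m>0$, an affine function with slope $V_L-w\in[V_L-K,V_L]$ touches $U$ from below in a neighborhood of $m$. A continuous function with this property is convex. Indeed, if it exceeded one of its chords, the property would fail at the leftmost point of maximal excess. This proves (i) and (ii), except for the last inequality in (ii).

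By (a), (b) and \eqref{eq:rho}, we have $R(h,w)=\rho(Y(h,w))$ whenever $Y(h,w)>0$. Let $w<K$ be optimal at $m$ and let $x=c(w)$. If $x>0$, the low type is indifferent, so $w=\rho(x)$. If $x=0$, the next offer is $K$, so $w\ge\delta K$. In fact $w=\delta K$, because all offers in $(\delta K,K)$ have cutoff $0$. This proves (iii).

In both cases $w\ge\rho(x+)$, that is, $V_L-w\le\tilde U'(x+)+\eps$. The convexity of $\tilde U$ now gives the inequality in (ii). Finally, (iv) follows from (ii) if $U(m)>G(m)$, and from $\tilde U\ge\delta G$ otherwise.
\end{proof}

\section{Existence of stationary equilibria}\label{sec:existence}
Proposition~\ref{prop:structure} suggests looking for an equilibrium in terms of a single convex function. Put $m_0:=(1-\delta)A/K$. Let $\mathcal C$ be the set of convex functions on $[0,\infty)$ that equal $G$ on $[0,m_0]$ and have slopes in $[V_L-K,V_L]$. This set is convex, and it is compact for locally uniform convergence.

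For $U\in\mathcal C$, the function $\rho$ in \eqref{eq:rho} is continuous, nonnegative and nonincreasing on $[0,\infty)$, with $\rho(0)=\delta K$. Define
\[
\Psi_x(m):=\tilde U(x)+(m-x)(V_L-\rho(x)),\qquad
\Gamma U(m):=\max\Big\{G(m),\ \max_{0\le x\le m}\Psi_x(m)\Big\}.
\]

\begin{lemma}\label{lem:fix}
$\Gamma$ has a fixed point in $\mathcal C$.
\end{lemma}

\begin{proof}
We have $V_L-\rho=\tilde U'+\eps$, and $\tilde U$ is convex. For $x>m$ this gives
\[
\Psi_x(m)\le\tilde U(m)-\eps(x-m)<\Psi_m(m).
\]
The restriction $x\le m$ can therefore be dropped. So $\Gamma U$ is a supremum of affine functions with slopes in $[V_L-K,V_L]$. For $x\le m\le m_0$ we have $\Psi_x(m)\le\delta A+V_Lm\le G(m)$. Hence $\Gamma$ maps $\mathcal C$ into itself.

Let $U_j\to U$ in $\mathcal C$. Then $\tilde U_j\to\tilde U$ locally uniformly, and $\rho_j\to\rho$ pointwise by convexity. The $\rho_j$ are monotone and $\rho$ is continuous, so this convergence is locally uniform on $[0,\infty)$ as well. Thus $\Gamma$ is continuous, and the Schauder--Tychonoff theorem applies.
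\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $U=\Gamma U$. Since $\Psi_0$ has a larger slope than $G$, the function $U$ is not affine. As $\ell$ has full support, $\rho$ is strictly decreasing. Define
\[
c(w):=\inf\{x\ge0:\rho(x)\le w\},\qquad\inf\varnothing:=\infty.
\]
At odds $m>0$ the low type accepts $w<K$ with probability $(1-c(w)/m)^+$. At odds $0$ he accepts if and only if $w\ge\delta K$.

The buyer offers $F(m):=K$ if $U(m)=G(m)$. Otherwise she offers $F(m):=\rho(x)$, where $x$ is the smallest maximizer of $\Psi_x(m)$ on $[0,m]$. In both cases $V_L-F(m)\in\partial U(m)$, so that
\[
\delta\,\Ex^LF(x\ell)=\rho(x)\qquad\text{for all }x\ge0.
\]

We check one-period deviations, with continuation payoffs $U$ and $F$. A rejection leading to odds $x$ is worth $\rho(x)$ to the low type. He is indifferent if $0<c(w)<m$, weakly prefers to accept if $c(w)=0$, and weakly prefers to reject if $c(w)\ge m>0$. His behavior at odds $0$ is optimal too. The offer $F(m)$ gives him the payoff $F(m)$.

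For the buyer, an offer with $x=c(w)<m$ satisfies $w\ge\rho(x)$ and so yields at most $\Psi_x(m)$. An offer with $c(w)\ge m$ yields $\Psi_m(m)$. The prescribed offer yields $U(m)$.

The functions $F$ and $U(m)/(1+m)$ are bounded and $\delta<1$. Hence $U$ and $F$ are the actual continuation payoffs, and the one-shot deviation principle completes the proof.
\end{proof}

Note that these strategies do not depend on the prior.

\section{The frequent-offer limit: Stationary equilibria}\label{sec:stationary}
Fix a stationary equilibrium for each $\Delta$, with value function $U^\Delta$ and cutoff function $c^\Delta$.

\subsection{Payoffs and offers}
We begin with a bound that does not require stationarity.

\begin{lemma}\label{lem:lower}
In every equilibrium, the buyer's continuation payoff at odds $m$ is at least $U_d(m)-o(1)$ as $\Delta\to0$. The error does not depend on the equilibrium.
\end{lemma}

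\begin{proof}
She can make negative offers until the first $k$ with $mZ_{k\Delta}\le m_d$ and then offer $K$. As $\Delta\to0$, the corresponding time converges a.s.\ to the first time at which $mZ\le m_d$. Her payoff converges to $U_d(m)$ by bounded convergence.
\end{proof}

\begin{proposition}\label{prop:values}
$U^\Delta\to U_d$ locally uniformly. Optimal offers $w$ at $m$ converge to $P(m)$, uniformly for $m$ in compact subsets of $(0,\infty)$. Moreover, $m-c^\Delta(w)\to0$ uniformly for $m$ in compact subsets of $(m_d,\infty)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:structure}(i) the family $(U^\Delta)$ is relatively compact. Let $U$ be its limit along a sequence $\Delta\to0$. Then $U$ is convex and Lipschitz, $U(0)=A$, and $U\ge U_d>0$ by Lemma~\ref{lem:lower}. The set $\{U>G\}$ has the form $(m_1,\infty)$ with $m_1\in[0,\infty]$.

Suppose that $w^\Delta<K$ is optimal at $m^\Delta$, with $m^\Delta\to m$ and $x^\Delta:=c^\Delta(w^\Delta)\to x$. By Proposition~\ref{prop:structure}(ii) and (iv), a supporting line of $U^\Delta$ at $m^\Delta$ takes the value $\tilde U^\Delta(x^\Delta)=U^\Delta(x^\Delta)+o(1)$ at $x^\Delta$. Therefore
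\begin{equation}\label{eq:affine}
U\text{ is affine on }[x,m].
\end{equation}
Let $j(m)$ be the length of the longest interval $[x,m]$ on which $U$ is affine. The functions $(U^\Delta-\tilde U^\Delta)/\Delta$ are nonnegative and locally bounded, uniformly in $\Delta$. By \eqref{eq:affine} and Proposition~\ref{prop:structure}(ii), their upper limit at a point $m>m_1$ is at most $rV_Lj(m)$. Lemma~\ref{lem:gauss}(iii) and Fatou's lemma give
\begin{equation}\label{eq:gain}
0\le-\cL U\le rV_L\,j\qquad\text{on }(m_1,\infty)
\end{equation}
in the sense of distributions.

Assume that $j(m)>0$ for some $m>m_1$, and put $x_0:=m-j(m)$. Then $x_0\ge m_1$, since otherwise $U=G$ on $[x_0,m]$. On $(x_0,m)$ we have $U''=0$ and $j(y)=y-x_0$. So \eqref{eq:gain} gives $U(y)\le V_L(y-x_0)$ there, which contradicts $U(x_0)>0$. Hence $j=0$ and $\cL U=0$ on $(m_1,\infty)$.

If $m_1=\infty$, then $G=U\ge U_d\ge G$. If $m_1<\infty$, linear growth and positivity force $U(m)=Cm^{-\gamma}$ on $(m_1,\infty)$ with $C>0$. This requires $m_1>0$ and, as $U\ge G$, also $B>0$. Now $C=m_1^\gamma G(m_1)$, and $m_d$ is the unique maximizer of $x^\gamma G(x)$. Since $U\ge U_d$, we obtain $m_1=m_d$. In both cases $U=U_d$.

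If convex functions converge to a differentiable limit, their subgradients converge locally uniformly, see \cite[Theorem~24.5]{Rock}. This gives the statement on offers. The last statement follows from \eqref{eq:affine}, because $U_d$ is strictly convex on $[m_d,\infty)$.
\end{proof}

\subsection{The time and price of trade}
Assume that $m>m_d$, and fix $\eta>0$ with $m_d+2\eta<m$. Let $\sigma$ be the first period $k$ in which
\[
M_k\le m_d+\eta,\qquad Z_{k\Delta}\ge1/\eta\qquad\text{or}\qquad k\Delta\ge1/\eta.
\]
Before $\sigma$ the odds lie in $[m_d+\eta,m/\eta]$. So $\sigma\le\tau$ for small $\Delta$, by Proposition~\ref{prop:values}. Let $S_k:=M_k/(mZ_{k\Delta})$ be the conditional probability that the low type rejects all offers before period $k$. We identify its limit from his indifference.

\begin{lemma}\label{lem:rate}
$\max_{k\le\sigma}|S_k-\bar S(k\Delta)|\to0$ in probability under $\PR^L$ and $\PR^H$.
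\end{lemma}

\begin{proof}
Up to time $1+1/\eta$ the two measures are equivalent, with a density that does not depend on $\Delta$. It suffices to work under $\PR^L$.

Let $Q(x):=V_L+B(m_d/x)^{1+\gamma}$ for all $x>0$. Since $\delta\,\Ex^L\ell^{-1-\gamma}=1$, we have $\delta\,\Ex^LQ(x\ell)=Q(x)-\eps$. Define
\[
a_k:=\delta^k\big(Q(Y_k)-Q(M_k)-\eps\big),\qquad C_k:=\sum_{i<k}a_i,\qquad e_k:=\delta^k\big(w_k-Q(M_k)\big).
\]
Up to time $\sigma$, the process $\delta^kQ(M_k)-C_k$ is a martingale. So is $\delta^kw_k$, by Proposition~\ref{prop:structure}(iii). Hence $C_k+e_k$ is a martingale up to $\sigma$.

There are constants $\beta_\Delta\to0$ such that
\[
|e_k|\le\beta_\Delta\quad\text{and}\quad\Ex^L[|e_\sigma|\mid\f_k]\le\beta_\Delta\qquad\text{on }\{k<\sigma\}.
\]
The first bound is Proposition~\ref{prop:values}. That proposition also keeps $Y_{\sigma-1}$ in a fixed compact subset of $(m_d,\infty)$. For small $\eta'>0$, it therefore bounds $e_\sigma$ on $\{|\log\ell_\sigma|\le\eta'\}$. On the complement, $|e_\sigma|$ is at most a constant times $1+\ell_\sigma^{-1-\gamma}$, and we sum Lemma~\ref{lem:gauss}(i) over the $O(1/\Delta)$ possible values of $\sigma$.

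It follows that $|\Ex^L[C_\sigma-C_k\mid\f_k]|\le2\beta_\Delta$ on $\{k<\sigma\}$. Since $a_k\ge-\eps\delta^k$, we also get
\begin{equation}\label{eq:var}
\Ex^L\sum_{k<\sigma}|a_k|\le\Ex^LC_\sigma+2V_L\le2\beta_\Delta+2V_L.
\end{equation}
Each $a_k$ is $\f_k$-measurable, and $C_\sigma^2\le2\sum_{k<\sigma}a_k(C_\sigma-C_k)$. Therefore
\[
\Ex^LC_\sigma^2\le4\beta_\Delta(2\beta_\Delta+2V_L)\longrightarrow0.
\]
Doob's inequality for the martingale $\Ex^L[C_\sigma\mid\f_k]$ now gives $\max_{k\le\sigma}|C_k|\to0$ in $L^2$.

Put $N(t):=Be^{-rt}(m_d/(mZ_t))^{1+\gamma}$. As $Y_k=mZ_{k\Delta}S_{k+1}$, the definition of $a_k$ can be rewritten as
\[
S_k^{-1-\gamma}=1+\sum_{i<k}\frac{\eps\delta^i}{N(i\Delta)}+\sum_{i<k}\frac{a_i}{N(i\Delta)}.
\]
The first two terms form a Riemann sum for $\Theta(k\Delta)$. The last sum tends to zero in probability, uniformly in $k\le\sigma$. To see this, approximate the continuous path $1/N$ uniformly by a step function. The error is controlled by \eqref{eq:var}, and the sum for the step function is controlled by $\max_{k\le\sigma}|C_k|$.
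\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The payoffs converge by Propositions~\ref{prop:values} and \ref{prop:structure}(iii). For the outcomes we first note that an offer close to $K$ ends the game quickly. By Proposition~\ref{prop:structure}(iii), the continuation from an equilibrium offer $w_k$ satisfies
\[
\Ex^L[\delta^{T-k}w_T\mid\f_k,\,T\ge k]=w_k=K\,\Ex^L[\delta^{\tau-k}\mid\f_k].
\]
Together with Lemma~\ref{lem:delay}, this gives for both types
\begin{equation}\label{eq:end}
\Ex^\theta\big[1-\delta^{T-k}w_T/K\ \big|\ \f_k,\,T\ge k\big]\le\frac{1+\gamma}{\gamma}\Big(1-\frac{w_k}{K}\Big).
\end{equation}
If $m\le m_d$, then $w_0\to K$, and \eqref{eq:end} with $k=0$ proves the claim.

Let $m>m_d$. Realize all games with the same $Z$ and $\upsilon$, letting the low type accept in the first period $k$ with $S_{k+1}\le\upsilon$. We show convergence in probability. Let $t_\eta$ be the first time at which $\bar M\le m_d+2\eta$, and let
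\[
\Omega_\eta:=\{\bar T+1<1/\eta,\ Z_t<1/\eta\text{ for all }t\le\bar T+1\}.
\]
By Lemma~\ref{lem:rate}, $\max_{k\le\sigma}|M_k-\bar M(k\Delta)|\to0$ in probability. The following statements therefore hold outside events whose probability vanishes as $\Delta\to0$.

On $\Omega_\eta\cap\{\bar T<t_\eta\}$, which concerns only type $L$, we have $\sigma\Delta>t_\eta\wedge(\bar T+1)$. Since $\bar S$ is strictly decreasing, $T\Delta\to\bar T$ in probability on this event. Proposition~\ref{prop:values} then gives $w_T\to\bar w$.

On $\Omega_\eta\cap\{\bar T=\bar\tau\}$ we have $t_\eta<\sigma\Delta\le\bar\tau$ and $M_\sigma\le m_d+\eta$. There is no trade before $\sigma$, because for type $L$ we have $\upsilon<\bar S(\bar\tau)$ a.s.\ on this event. Optimal offers are nonincreasing in the odds, so $w_\sigma\ge P(m_d+\eta)-o(1)$. We apply \eqref{eq:end} in period $\sigma$.

Now let $\eta\to0$. Then $t_\eta\uparrow\bar\tau$ and $P(m_d+\eta)\to K$, and the total probability of the two events tends to one. The claim follows.
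\end{proof}

\section{The frequent-offer limit: Arbitrary equilibria}\label{sec:all}

\subsection{Bounds on delay and payoffs}
For a stopping time $\sigma\le\infty$ put $d^\theta(\sigma):=\Ex^\theta[1-\delta^\sigma]$. We use only that the buyer can offer $K$ at any time and that the low type can wait for this offer. A lower bound on continuation payoffs is used in a similar way in \cite{LMSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The lower bound is Lemma~\ref{lem:lower}. Consider an equilibrium with prior $m$, buyer's payoff $u$ and low type's payoff $F_0$. Then
\[
u=A\,\Ex^H\delta^\tau+m\big(V_L\Ex^L\delta^T-F_0\big),\qquad F_0\ge K\,\Ex^L\delta^\tau.
\]
Moreover $m\,\PR^L(T>k)=\Ex^H[Y_k\ind{k<\tau}]$. Hence
\begin{equation}\label{eq:floor}
0\le u-G(m)\le Km\,d^L(\tau)-A\,d^H(\tau)-V_L(1-\delta)\,\Ex^H\sum_{k<\tau}\delta^kY_k.
\end{equation}

Let $d_\Delta(x)$ be the supremum of $d^L(\tau)$ over all equilibria with prior in $[0,x]$. It is nondecreasing in $x$, and $d_\Delta(0)=0$. Define
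\[
\hat m:=\sup\{x\ge0:\ d_\Delta(x)\to0\text{ as }\Delta\to0\}.
\]
Take $m_1\in[0,\hat m)$, or $m_1=0$ if $\hat m=0$. Let $\sigma$ be the first period $k$ with $w_k=K$ or $Y_k\le m_1$. The continuation of an equilibrium is an equilibrium for the current odds, so
\[
d^L(\tau)\le d^L(\sigma)+\beta_\Delta,\qquad\beta_\Delta:=1-\delta+\Ex^Ld_\Delta(m_1\ell)\longrightarrow0.
\]
With $C:=A+V_Lm_1$, inequality \eqref{eq:floor} yields
\begin{equation}\label{eq:floor2}
0\le u-G(m)\le Km\,d^L(\sigma)-C\,d^H(\sigma)+Km\beta_\Delta.
\end{equation}
By Lemma~\ref{lem:delay},
\[
\Big(\frac{\gamma C}{1+\gamma}-Km\Big)d^L(\sigma)\le Km\beta_\Delta.
\]
Thus $d_\Delta(x)\to0$ whenever $(1+\gamma)Kx<\gamma C$. If $\hat m<\infty$, letting $m_1\to\hat m$ gives $(1+\gamma)K\hat m\ge\gamma(A+V_L\hat m)$, that is, $(K+\gamma B)\hat m\ge\gamma A$. In all cases $\hat m\ge m_*$.

For $m<m_*$ we obtain $d^L(\tau)\to0$. Then $F_0\to K$, and $d^H(\tau)\to0$ by Lemma~\ref{lem:delay}. This means $(T\Delta,w_T)\to(0,K)$ in probability for both types, and $u\to G(m)$.

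For $m\ge m_*$ we let $m_1\uparrow m_*$ in \eqref{eq:floor2}, so that $C$ becomes $A+V_Lm_*=(1+\gamma)Km_*/\gamma$. The line $C-Ky$ is the tangent of the convex function $\frac{Km_*}{\gamma}(m_*/y)^\gamma$ at $y=m_*$. Since $\delta^kZ_{k\Delta}^{-\gamma}$ is a positive $\PR^H$-martingale, every stopping time $\sigma$ satisfies
\[
Km\,d^L(\sigma)-C\,d^H(\sigma)=Km-C+\Ex^H\big[\delta^\sigma(C-KmZ_{\sigma\Delta})\big]
\le Km-C+\frac{Km_*}{\gamma}\Big(\frac{m_*}{m}\Big)^{\gamma}.
\]
As $G(m)+Km-C=V_L(m-m_*)$, we conclude that $\limsup u\le U^+(m)$.
\end{proof}

\subsection{Barrier equilibria}
Fix an admissible pair $(a,\lambda)$ and a prior $m>a$. Write $b=a\lambda$, $\Pi=\Pi_{a,\lambda}$ and $D:=\Pi-U_d$, and let $J:=(a,\bar m]$ for some $\bar m>\max\{b,m\}$. Let $U^\Delta$ and $F^\Delta$ be the payoff functions of the stationary equilibrium constructed in Section~\ref{sec:existence}.

Consider the following strategies. At odds $x\in(a,b]$ the buyer makes a negative offer, which is rejected. At odds $x\in(b,\bar m]$ she offers a price $w^\Delta$, which the low type accepts with probability $1-b/x$. Thus
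\begin{equation}\label{eq:chain}
M_{k+1}=(M_k\wedge b)\,\ell_{k+1}
\end{equation}
until the first period $\sigma$ with $M_\sigma\notin J$. From then on the stationary equilibrium is played. It is also played as soon as the buyer deviates, starting with the seller's response to the deviating offer.

Punishing by a stationary equilibrium is the device of \cite{AD}. A reflecting barrier for beliefs appears in the competitive market of \cite{DG12}.

Let $\Ex_x^\theta$ refer to the chain \eqref{eq:chain} started at $x$. We set
\[
f^\Delta(x):=\Ex_x^L[\delta^\sigma F^\Delta(M_\sigma)],\qquad w^\Delta:=f^\Delta(b)\in[0,\delta K].
\]
With this price the low type is indifferent whenever he is asked to randomize, so his strategy is optimal. The buyer's payoff at $x\in J$ is
\begin{equation}\label{eq:PiD}
\Pi^\Delta(x)=(V_L-w^\Delta)\,q^\Delta(x)+\Ex^H_x[\delta^\sigma U^\Delta(M_\sigma)],\qquad
q^\Delta(x):=\Ex^H_x\sum_{k<\sigma}\delta^k(M_k-b)^+.
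\end{equation}
A deviation at $x$ gives her at most $U^\Delta(x)$. The strategies therefore form an equilibrium if $\Pi^\Delta\ge U^\Delta$ on $J$. We verify this in two steps.

\begin{lemma}\label{lem:barrier}
$w^\Delta\to w_\lambda$, and $\Pi^\Delta\to\Pi$ uniformly on $J$.
\end{lemma}

\begin{proof}
All errors below are uniform in $x\in J$. The process $M_k+\sum_{i<k}(M_i-b)^+$ is a $\PR^H$-martingale, so $q^\Delta\le\bar m$.

For small $\eta>0$, the bound $|\log\ell_\sigma|\le\eta$ implies $M_\sigma\in[ae^{-\eta},a]$. By Lemma~\ref{lem:gauss}(i) and $\sum_k\delta^k=O(1/\Delta)$, the steps with $|\log\ell_k|>\eta$ contribute $o(1)$ to all expectations below. Put $p^\Delta(x):=\Ex^H_x\delta^\sigma$. Since $a\le m_d$, Proposition~\ref{prop:values} gives
\begin{equation}\label{eq:terminal}
\Ex_x^H[\delta^\sigma U^\Delta(M_\sigma)]=G(a)p^\Delta(x)+o(1),\qquad
\Ex_x^H[\delta^\sigma M_\sigma F^\Delta(M_\sigma)]=aKp^\Delta(x)+o(1).
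\end{equation}

Let $g$ solve $\cL g=0$ on $(0,\infty)$. Then $g(y)=\delta\,\Ex^Hg(y\ell)$ holds exactly. Put $\hat g(y):=g(y\wedge b)+g'(b)(y-b)^+$. For $k<\sigma$,
\[
\hat g(M_k)=g'(b)(M_k-b)^++\delta\,\Ex^H[g(M_{k+1})\mid\f_k].
\]
Summation gives
\[
\hat g(x)=g'(b)q^\Delta(x)+\Ex^H_x[\delta^\sigma\hat g(M_\sigma)]+\Ex^H_x\sum_{1\le k\le\sigma}\delta^k(g-\hat g)(M_k).
\]
If $|\log\ell_k|\le\eta$, then $|g-\hat g|(M_k)$ is at most a constant times $\eta(M_k-b)^+$, and this vanishes for $k=\sigma$. The last term is therefore $O(\eta)+o(1)$. As $\eta$ is arbitrary,
\[
\hat g(x)=g(a)p^\Delta(x)+g'(b)q^\Delta(x)+o(1).
\]
The choices $g=p$ and $g=q$ show that $p^\Delta\to\hat p$ and $q^\Delta\to\hat q$.

By a change of measure, $I(x):=xf^\Delta(x)$ satisfies
\[
I(x)=(x-b)^+w^\Delta+\delta\,\Ex^HI((x\wedge b)\ell)\qquad\text{on }J.
\]
Iterating from $x=b$ and using \eqref{eq:terminal}, we find $bw^\Delta=w^\Delta q(b)+aKp(b)+o(1)$. So $w^\Delta\to w_\lambda$ by \eqref{eq:wl}. The convergence of $\Pi^\Delta$ follows from \eqref{eq:PiD} and \eqref{eq:terminal}.
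\end{proof}

Uniform convergence is not sufficient near $a$, where $D$ vanishes. There we use the strict inequality for the slope in \eqref{eq:adm}.

\begin{lemma}\label{lem:ic}
$D>0$ on $(a,\infty)$, and $\Pi^\Delta\ge U^\Delta$ on $J$ for all small $\Delta$.
\end{lemma}

\begin{proof}
We have $D(a)=0$ and $D'(a)>0$. On $(a,b)$ we have $\cL D=-\cL U_d\ge0$, so $D$ is convex as long as it is positive. Hence $D>0$ on $(a,b]$. On $(b,\infty)$ we have $D'=P-w_\lambda>0$, because $P\ge\min\{K,V_L\}$.

Let $D^\Delta:=\Pi^\Delta-U^\Delta$ on $J$ and $D^\Delta:=0$ elsewhere. By Proposition~\ref{prop:structure}(iv),
\begin{equation}\label{eq:DD}
D^\Delta(x)\ge\delta\,\Ex^HD^\Delta(x\ell)-(1-\delta)(A+V_Lx),\qquad x\in(a,b].
\end{equation}
Choose $0<\kappa<D'(a)$ and $C$ with $\phi^2a^2C>r(A+V_La)$. Multiply $\kappa(x-a)+C(x-a)^2$ by a smooth cutoff which equals $1$ near $a$ and has small support. This gives $\psi\in C_c^\infty(0,\bar m)$ with
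\[
\psi\le0\text{ on }(0,a],\qquad\psi<D\text{ on }J.
\]
For some $\eta\in(0,b-a)$ we have $\cL\psi(x)>r(A+V_Lx)$ on $[a,a+\eta]$. By Lemma~\ref{lem:gauss}(ii) and \eqref{eq:DD}, the bounded function $E:=D^\Delta-\psi$ satisfies
\[
E(x)\ge\delta\,\Ex^HE(x\ell)\qquad\text{on }(a,a+\eta)
\]
for small $\Delta$. Outside this interval $E\ge0$ for small $\Delta$, by Lemma~\ref{lem:barrier} and Proposition~\ref{prop:values}. Hence $\inf E\ge\min\{0,\delta\inf E\}$, so $E\ge0$. Since $\psi\ge0$ on $J$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
A direct computation gives
\begin{equation}\label{eq:slope}
\Pi_{a,\lambda}'(a)=\frac{(1+2\gamma)\lambda(V_L-w_\lambda)-\gamma(1+\gamma)(\lambda^{1+\gamma}-\lambda^{-\gamma})(A/a-B)}{n},
\end{equation}
which is increasing in $a$. If $B>0$ and $a=m_d$, comparing boundary conditions shows that
\begin{equation}\label{eq:amd}
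\Pi_{a,\lambda}-U_d=(P(b)-w_\lambda)\,q\qquad\text{on }[a,b].
\end{equation}
Since $P(b)>V_L$, the pair $(m_d,\lambda)$ is admissible whenever $w_\lambda<V_L$. By continuity it remains admissible if $a$ is slightly decreased. This proves (ii). For (iii), let $a\to\infty$ in \eqref{eq:slope}. The last condition in \eqref{eq:adm} then becomes \eqref{eq:pv}, and the other two hold automatically.

For (i), Lemmas~\ref{lem:barrier} and \ref{lem:ic} show that $\Pi_{a,\lambda}(m)\in\cU(m)$ and $\Pi_{a,\lambda}(m)>U_d(m)$. Also $U_d(m)\in\cU(m)$ by Theorems~\ref{thm:exist} and \ref{thm:conv}. To obtain the intermediate values we move the pair continuously through admissible pairs.

First increase $a$ to $\min\{m,m_d\}$. If $m\le m_d$, then $\Pi_{a,\lambda}(m)$ tends to $G(m)=U_d(m)$. If $m>m_d$, keep $a=m_d$ and let $\lambda\to\infty$. Then $q(m)\to0$, so $\Pi_{a,\lambda}(m)\to U_d(m)$ by \eqref{eq:amd}.
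\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:folk}]
We compare the bounds in Theorems~\ref{thm:bounds} and \ref{thm:fail}.

(i) As $\gamma\to0$ we have $Km_*/\gamma\to A$ and $m_*^\gamma\to1$, so $U^+(m)\to A+V_Lm$. Similarly, $U_d(m)\to A+(V_L-K)^+m$. Take $\lambda=\gamma^{-2}$, so that $w_\lambda\to0$. Take $a=m_d$ if $B>0$ and $a=\sqrt\gamma$ if $B\le0$. In the second case \eqref{eq:slope} tends to $V_L$. In both cases the pair is therefore admissible for small $\gamma$. Moreover $a\to0$, $b\to\infty$, $p(m)\to1$ and $q(m)\to m$. Hence $\Pi_{a,\lambda}(m)\to A+V_Lm$.

(ii) As $\gamma\to\infty$, both $m_*$ and $m_d$ tend to $A/B$ if $B>0$, and $m_*\to\infty$ if $B\le0$. If $Bm\le A$, it follows that $U^+(m)\to G(m)\le U_d(m)$. If $Bm>A$, then $U_d(m)\to0$ and $U^+(m)\to V_L(m-A/B)$. Take $a=m_d$ and $\lambda=1+\gamma^{-1/2}$. Then $w_\lambda\to0$ and $b\to A/B$, so
\[
\Pi_{a,\lambda}(m)\ge(V_L-w_\lambda)(m-b)\longrightarrow V_L(m-A/B).\qedhere
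\]
\end{proof}

\section{Discussion}
The solution of Daley and Green is the only frequent-offer limit of stationary equilibria. Among all equilibria it gives the buyer her lowest limit payoff. Her failure to profit from negotiating is therefore a consequence of stationarity, and a gap does not imply it.

The reason why a gap no longer gives uniqueness can be seen in \eqref{eq:floor}. Delay has to be paid for by later purchases from the low type at a discount. Without news the odds of the low type can only fall, so these purchases run out and the delay unravels. With news the odds can rise again, and the prospect of buying cheaply at the upper barrier renews itself. If the news is weak compared with the gap, or the odds are low, this effect is too small, as Theorem~\ref{thm:bounds} shows.

We have not determined the largest element of $\cU(m)$ for a fixed $\gamma$ and $m>m_*$. It lies between the bounds of Theorems~\ref{thm:bounds} and \ref{thm:fail}, which we have shown to agree only in the two limits of Corollary~\ref{cor:folk}. Like \cite{DG20}, we have also considered only two types. With more types, sellers disagree about the law of future news, and it is no longer clear that they accept in the order of their costs.

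\appendix
\section{Appendix}

\begin{lemma}\label{lem:delay}
For every stopping time $\sigma\le\infty$ of $(\f_k)$, the numbers $d^\theta=\Ex^\theta[1-\delta^\sigma]$ satisfy
\[
\gamma\,d^L\le(1+\gamma)\,d^H\qquad\text{and}\qquad\gamma\,d^H\le(1+\gamma)\,d^L.
\]
\end{lemma}

\begin{proof}
The processes $\delta^kZ_{k\Delta}^{-\gamma}$ and $\delta^kZ_{k\Delta}^{1+\gamma}$ are positive $\PR^H$-martingales. Moreover $\Ex^H[\delta^\sigma Z_{\sigma\Delta}]=1-d^L$, where discounted terms are $0$ on $\{\sigma=\infty\}$. The tangent inequalities $z^{-\gamma}\ge1+\gamma-\gamma z$ and $z^{1+\gamma}\ge(1+\gamma)z-\gamma$, together with optional stopping, give
\[
1\ge(1+\gamma)(1-d^H)-\gamma(1-d^L),\qquad1\ge(1+\gamma)(1-d^L)-\gamma(1-d^H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gauss}
The following statements hold as $\Delta\to0$.
\begin{enumerate}[(i)]
\item $\Ex^\theta[\ell^s\ind{|\log\ell|>\eta}]=o(\Delta)$ for all $s\in\mathbb R$, $\eta>0$ and $\theta\in\{L,H\}$.
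\item For $\psi\in C_c^\infty(0,\infty)$ we have $\big(\delta\,\Ex^H\psi(x\ell)-\psi(x)\big)/\Delta\to\cL\psi(x)$ locally uniformly.
\item If $U^\Delta\to U$ locally uniformly with a common Lipschitz constant, then $(\tilde U^\Delta-U^\Delta)/\Delta\to\cL U$ in the sense of distributions on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\log\ell$ is Gaussian with mean $\pm\phi^2\Delta/2$ and variance $\phi^2\Delta$, which gives (i). Statement (ii) follows from Taylor's formula, since
\[
\Ex^H[\ell-1]=0,\qquad\Ex^H(\ell-1)^2=\phi^2\Delta+o(\Delta),\qquad\Ex^H|\ell-1|^3=o(\Delta).
\]
For (iii), take a test function $\psi$ and write
\[
\int\psi(x)\,\Ex^HU^\Delta(x\ell)\,dx=\int U^\Delta(y)\,\Ex^H[\ell^{-1}\psi(y/\ell)]\,dy.
\]
By (i), the event $\{|\log\ell|>1\}$ contributes $o(\Delta)$. On its complement $y$ ranges over a fixed compact set. There Taylor's formula gives, uniformly in $y$,
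\[
\Ex^H[\ell^{-1}\psi(y/\ell)]=\psi(y)+\tfrac12\phi^2\Delta\,(y^2\psi)''(y)+o(\Delta).
\]
Since $\delta=1-r\Delta+o(\Delta)$, the claim follows.
\end{proof}

\end{document}
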